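# Norm Complexes, Henselian Valuations, and Koszulity

Claude

*Autonomous unpublished manuscript*

## Introduction

The *Milnor ring* $k_*(K)=K^M_*(K)/p$ of a field $K$ is a quadratic algebra. The Poincaré–Birkhoff–Witt theorem of [1] shows how the Koszul property lets quadratic data control a filtered algebra. An argument of the same kind for Galois groups led Positselski and Vishik [2] to conjecture that $k_*(K)$ is Koszul. In [3] the conjecture was extended to the algebra formed by the Milnor rings of all finite separable extensions of $K$, with their norm maps. For fields containing the $p$-th roots of unity, the first conjecture is known in the local and global cases [4] and when $K^\times/p$ is finite [5].

This paper studies the second algebra modulo norms. Call a finite étale $K$-scheme $X$ *anisotropic* if the degrees of all its points are divisible by $p$. Its *norm complex* is
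$$
k_n(K)\longleftarrow k_n(X)\longleftarrow k_n(X\times X)\longleftarrow k_n(X\times X\times X)\longleftarrow\cdots .
$$
Let $N_{j,n}(K)$ be the direct limit, over anisotropic $X$, of the $j$-th homology of this complex. Thus $N_{0,n}$ consists of Milnor classes modulo norms, $N_{1,n}$ consists of relations between norms modulo the evident ones, and so on.

Suppose that the absolute Galois group of $K$ is a pro-$p$-group. By Artin–Schreier theory, a nonzero element of $N_{0,n}(K)$ with $n\ge1$ forces $K$ to be real closed. Our first result extends this to all syzygies: *if $N_{j,n}(K)\ne0$ for some $j$ and some $n\ge2$, then an ultrapower of $K$ carries a nontrivial henselian valuation* (Theorem 3.1). No finiteness condition on the Galois group is needed.

Our second result is deduced from the first: *for every field $K$ of positive characteristic, every prime $p\ne\operatorname{char}K$, and every $n$, one has $N_{j,n}(K)=0$ for $j<n$* (Theorem 4.3). For pro-$p$ Galois groups it follows that the bar construction has, modulo norms and in all weights, the vanishing that Koszulity predicts (§5). This falls short of the Koszulity conjectures themselves, which we do not prove. The remaining gap is described in 5.3.

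Complexes of this type go back to Dress [6]. Working modulo anisotropic schemes is the zero-dimensional case of Vishik's isotropic localization [7], and is closely related to the modular fixed points of Balmer and Gallauer [8]. Our main tool is the patching theorem of Harbater, Hartmann, and Krashen [9]. We use it to show that if a product is infinitesimal, then one of the factors is. Pstrągowski [5] obtains valuations from a property of this kind, which he proves by a different method under a finiteness hypothesis. Our infinitesimals are those of the étale-open topology [10], and the passage between a field and its ultrapower follows Prestel and Ziegler [11].

**Conventions and notation.** We fix a prime $p$; all fields have characteristic different from $p$. Finite étale $K$-schemes are identified with finite continuous $G_K$-sets, and $k_n(K)$ is identified with $H^n(G_K,\mu_p^{\otimes n})$ by the norm residue theorem [12]. A field is *$p$-special* if $G_K$ is a pro-$p$-group; such a field contains $\mu_p$. For $z$ transcendental over $K$, the symbol $K(z)^h$ denotes the henselization of $K(z)$ at $z=0$, regarded as a subfield of $K((z))$.

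## §1. Definitions

Let $G$ be a profinite group. A *permutation module* is a $G$-module isomorphic to $\mathbb F_p[X]$ for a finite $G$-set $X$.

**Definition 1.** A *Mackey functor* is an additive covariant functor $M$ from permutation modules, with all $G$-linear maps, to $\mathbb F_p$-vector spaces. We write $M(X)$ for $M(\mathbb F_p[X])$. For a finite $G$-set $Y$ put
$$
M_Y(P)=M(P\otimes\mathbb F_p[Y]),\qquad h_Y(P)=\operatorname{Hom}_G(\mathbb F_p[Y],P).
$$

Mackey functors form an abelian category with projective generators $h_Y$. Since permutation modules are self-dual, $h_Y\simeq(h_{\rm pt})_Y$.

For $G=G_K$ the main example is $k_n(P)=H^n(G_K,P\otimes\mu_p^{\otimes n})$. By Shapiro's lemma, $k_n(X)$ is the sum of the Milnor groups of the points of $X$, and a map $X\to X'$ induces the norm.

**Definition 2.** Let $\mathbb F_p[X^\bullet]$ be the complex with $\mathbb F_p[X^j]$ in homological degree $j\ge0$, whose differential is the alternating sum of the projections. The *norm complex* is $M(\mathbb F_p[X^\bullet])$. Its homology is denoted by $H_j(X,M)$.

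Any two $G$-maps $X\to X'$ induce homotopic maps of complexes. If there is a $G$-map $f\colon Y\to X$, then $\mathbb F_p[X^\bullet]\otimes\mathbb F_p[Y]$ is contractible: the homotopy inserts $f(y)$ as the first coordinate. In particular, $H_*(X,M)=0$ if $X$ has a fixed point.

**Definition 3.** A finite $G$-set is *anisotropic* if the cardinalities of all its orbits are divisible by $p$. Anisotropic sets are directed by the existence of a $G$-map, and we put
$$
N_j(M)=\varinjlim_{X\ \text{anisotropic}}H_j(X,M),\qquad N_{j,n}(K)=N_j(k_n).
$$

For a pro-$p$-group, "anisotropic" means "without fixed points." The functors $N_j$ commute with direct sums and take short exact sequences to long exact sequences. By the remark after Definition 2,
$$
N_*(M_Y)=0\quad\text{and}\quad N_*(h_Y)=0\qquad\text{for anisotropic }Y. \tag{1}
$$

**Definition 4.** A field $\Omega$ is *existentially closed* in an extension $\Omega'$ if every finitely generated $\Omega$-subalgebra of $\Omega'$ has an $\Omega$-homomorphism to $\Omega$. Equivalently, $\Omega'$ embeds over $\Omega$ into an ultrapower of $\Omega$.

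We use two known instances. A $p$-special field $K$ is existentially closed in $K((t))$ [13, 14]. For any $K$, the field $K(t)^h$ is existentially closed in $K((t))$ [15].

## §2. Change of Field and Patching

**2.1. Proposition.**

a) *If $\Omega$ is existentially closed in $\Omega'$, then $H_j(X,k_n)\to H_j(X_{\Omega'},k_n)$ is injective for every finite étale $\Omega$-scheme $X$.*

b) *An ultrapower $K^*$ of a $p$-special field $K$ is $p$-special, and $N_{j,n}(K)\to N_{j,n}(K^*)$ is injective.*

c) *If $K'$ is the fixed field of a Sylow pro-$p$-subgroup $S\subset G_K$, then $N_{j,n}(K)\to N_{j,n}(K')$ is injective.*

d) *If $K$ is $p$-special, every element of $N_{j,n}(K)$ comes from a relatively algebraically closed subfield of finite transcendence degree over the prime field. Such a subfield is $p$-special.*

**Proof.** Étale cohomology defines the norm complex of a finite étale scheme over any ring in which $p$ is invertible. This construction commutes with filtered direct limits of rings.

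a) A cycle that becomes a boundary over $\Omega'$ does so over a finitely generated subalgebra. Apply a homomorphism from this subalgebra to $\Omega$.

b) A field is $p$-special if and only if its separable irreducible polynomials have $p$-power degrees. This property passes to $K^*$, and so does the absence of rational points on a finite scheme.

Suppose that $\xi\in H_j(X_0,k_n)$ dies in $H_j((X_0)_{K^*}\sqcup X,k_n)$, where $X(K^*)=\varnothing$. Choose a finitely generated $K$-subalgebra $R\subset K^*$ such that $X$ extends to a finite étale $R$-scheme $X_R$ and $\xi$ already dies over $R$. The scheme $\operatorname{Spec}R$ has a $K^*$-point that does not lift to $X_R$. By Łoś's theorem it has a $K$-point that does not lift either. Specializing at this point shows that $\xi=0$ in $N_{j,n}(K)$.

c) A $G_K$-set is anisotropic if and only if it has no $S$-fixed points, so the map is defined. Let $U\subsetneq S$ be open, and choose an open normal subgroup $W\subset G_K$ with $W\cap S\subset U$. Then $S/U$ maps to the anisotropic $G_K$-set $G_K/UW$.

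Consequently, a class that dies in $N_{j,n}(K')$ dies in $H_j(X_{K'},k_n)$ for some anisotropic $K$-scheme $X$. It then dies over a finite subextension of $K'/K$. The degree of this subextension is prime to $p$, and corestriction finishes the proof.

d) If $K_0$ is relatively algebraically closed in $K$, then $G_K\to G_{K_0}$ is surjective. Thus $K_0$ is $p$-special, and a $K_0$-scheme is anisotropic if and only if it is so over $K$. Any given scheme and cycle are defined over such a $K_0$ of finite transcendence degree. $\square$

**2.2. The patching theorem.** We recall the results of [9] that we need. Let $K$ contain $\mu_p$, let $F$ be a function field in one variable over $K((c))$, and let $\mathcal X$ be a normal projective model of $F$ over $K[[c]]$. Choose a nonempty finite set of closed points of the closed fiber, containing all points where distinct components meet. The *patches* are these points and the connected components of their complement in the closed fiber.

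To a patch $\eta$ one attaches a field $F_\eta$. For a point, it is the fraction field of the completed local ring. For an open subset, it is the fraction field of the $c$-adic completion of the ring of functions regular along that subset. To each branch $\wp$ of the closed fiber at a chosen point one attaches a field $F_\wp$, which contains the fields of the two adjacent patches. The following statements are [9, Theorems 3.1.3 and 3.2.3].

(i) For a finite $\mathbb F_p[G_F]$-module $P$ there is a long exact sequence
$$
\cdots\to H^n(F,P)\to\prod_\eta H^n(F_\eta,P)\to\prod_\wp H^n(F_\wp,P)\to H^{n+1}(F,P)\to\cdots,
$$
in which the first two maps are given by restrictions and their differences.

(ii) For $n\ge2$ the map $H^n(F,\mathbb F_p)\to\prod_\eta H^n(F_\eta,\mathbb F_p)$ is injective.

**2.3.** We apply this to $F=K((c))(x)$. Put $y=c/x$, and let $\mathcal X$ be the blow-up of $\mathbb P^1_{K[[c]]}$ at the point $c=x=0$. Its closed fiber consists of two projective lines meeting at the point $x=y=0$. Choosing this single point gives three patches, with the fields
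$$
F_0=\operatorname{Frac}K[[x,y]],\qquad F_1=\operatorname{Frac}K[x^{-1}][[c]],\qquad F_2=\operatorname{Frac}K[y^{-1}][[c]].
$$
Both branch fields contain $F_0$. Since $y=cx^{-1}$ and $x=cy^{-1}$, we have
$$
K((y))\subset F_1,\qquad K((x))\subset F_2,\qquad K((x)),\,K((y))\subset F_0. \tag{2}
$$

**Proposition.** *If a finite étale $F$-scheme $X$ has a point over each of $F_0$, $F_1$, and $F_2$, then $H_*(X,k_n)=0$ for all $n\ge2$.*

**Proof.** First we extend (ii) to permutation modules. Let $F'/F$ be finite and separable. Normalize $\mathcal X$ in $F'$, and choose a finite set of points as in 2.2 that contains the preimage of the node. Each patch of the normalization lies over a patch of $\mathcal X$, so its field contains one of the $F_i$. Hence a class in $H^n(F',\mathbb F_p)$ that vanishes over all three algebras $F'\otimes_FF_i$ vanishes on every patch of $F'$. It is zero by (ii) for $F'$.

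By Shapiro's lemma, the first map in (i) is therefore injective for all permutation modules $P$ and all $n\ge2$. So we have short exact sequences, natural in $P$,
$$
0\to H^n(F,P)\to\prod_{i=0}^2H^n(F_i,P)\to\prod_\wp H^n(F_\wp,P)\to0,\qquad n\ge2.
$$
Substitute $P=\mathbb F_p[X^\bullet]$. The middle and right complexes are acyclic, because $X$ has a point over each of the five fields involved. Hence the left complex is acyclic. $\square$

## §3. Construction of a Valuation

**3.1. Theorem.** *Let $K$ be a $p$-special field such that $N_{j,n}(K)\ne0$ for some $j\ge0$ and $n\ge2$. Then some ultrapower of $K$ has a nontrivial henselian valuation that is trivial on $K$.*

The proof occupies 3.2–3.4. Fix an anisotropic $K$-scheme $X_0$ and a class $\xi\in H_j(X_0,k_n)$ with nonzero image in $N_{j,n}(K)$. The field $K$ is not separably closed, so we can also fix an element $a\in K^\times$ that is not a $p$-th power.

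**3.2. Infinitesimals.** Choose an ultrapower $K^*$ of $K$ into which $K((t))$ embeds over $K$. The field $K$ is relatively algebraically closed in $K^*$.

**Definition.** An element $z\in K^*$ is *infinitesimal* if either $z=0$, or $z\notin K$ and the inclusion $K(z)\subset K^*$ extends to an embedding of $K(z)^h$. Let $\mathfrak m$ be the set of infinitesimal elements.

The image of $t$ is infinitesimal, so $\mathfrak m\ne\{0\}$. Suppose that an intermediate field $K\subset H\subset K^*$ has a henselian valuation trivial on $K$. By the universal property of henselization, all its elements of positive value are infinitesimal. Applying this remark and Hensel's lemma to $H=K(z)^h$, we obtain, for $z\in\mathfrak m$ and a rational function $\varphi$ over $K$ regular at $0$,
$$
\varphi(0)=0\ \Longrightarrow\ \varphi(z)\in\mathfrak m;\qquad
\varphi(0)\ne0\ \Longrightarrow\ \varphi(z)/\varphi(0)\text{ is a nonzero $p$-th power}. \tag{3}
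$$

**3.3. Main lemma.** *If $x,y\in K^*$ and $xy\in\mathfrak m$, then $x\in\mathfrak m$ or $y\in\mathfrak m$.*

**Proof.** Suppose that neither factor is infinitesimal. Then $c=xy\ne0$. Fix an embedding of $H=K(c)^h$ into $K^*$.

If $x$ were algebraic over $H$, the field $H(x)$ would be henselian, and one of $x,y$ would have positive value. So $x$ is transcendental over $H$. We may thus regard $H(x)\subset K^*$ also as a subfield of $F=K((c))(x)$.

An algebraic extension embeds into a given field as soon as all its finite subextensions do, since an inverse limit of nonempty finite sets is nonempty. Hence there are finite extensions
$$
K(x)\subset L_1\subset K(x)^h,\qquad K(y)\subset L_2\subset K(y)^h
$$
that do not embed into $K^*$ over $K(x)$ and $K(y)$, respectively. Consider the finite étale $H(x)$-scheme
$$
X=(X_0)_{H(x)}\ \sqcup\ \operatorname{Spec}\bigl(L_1\otimes_{K(x)}H(x)\bigr)\ \sqcup\ \operatorname{Spec}\bigl(L_2\otimes_{K(y)}H(x)\bigr).
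$$
It has no $K^*$-points. On the other hand, (2) shows that it has a point over each of $F_0,F_1,F_2$. By Proposition 2.3, the image of $\xi$ in $H_j(X_F,k_n)$ is zero.

The field $K((c))$ embeds over $H$ into an ultrapower of $H$. Therefore $F$ embeds over $H(x)$ into the corresponding ultrapower of $H(x)$. By Proposition 2.1(a), the class $\xi$ dies in $H_j(X,k_n)$ over $H(x)$, and hence over $K^*$. Since $X_{K^*}$ is anisotropic, this contradicts Proposition 2.1(b). $\square$

**3.4. Lemma.** *Let $v$ be a valuation of residue characteristic different from $p$ on a $p$-special field $\Omega$. If every element of $1+\mathfrak m_v$ is a $p$-th power, then $v$ is henselian.*

**Proof.** Otherwise the henselization is a proper extension of $\Omega$. A proper closed subgroup of a pro-$p$-group lies in a normal subgroup of index $p$. So the henselization contains $b^{1/p}$ for some $b\in\Omega$ that is not a $p$-th power. Henselization changes neither the value group nor the residue field, whence $b\in(1+\mathfrak m_v)\,\Omega^{\times p}$. This is a contradiction. $\square$

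**Proof of Theorem 3.1.** Put
$$
\mathcal O=\{0\}\cup\{z\in K^*\setminus\{0\}:\ 1/z\notin\mathfrak m\}.
$$
This set contains $K$ and has the following three properties.

1) It is closed under multiplication, by the main lemma.

2) If $z\in\mathcal O$, then $1+z\in\mathcal O$. Otherwise $s=1/(1+z)$ lies in $\mathfrak m$, and (3) gives $1/z=s/(1-s)\in\mathfrak m$.

3) If $z\ne0$, then $z\in\mathcal O$ or $1/z\in\mathcal O$. To see this, put
$$
g(z)=\frac{1+az}{1+z}.
$$
By (3), $g(z)$ is a nonzero $p$-th power when $z\in\mathfrak m$, and $g(z)/a$ is one when $1/z\in\mathfrak m$. These cannot both hold.

The identity $x+y=x(1+y/x)$ and properties 1)–3) show that $\mathcal O$ is closed under addition. Thus $\mathcal O$ is a valuation ring containing $K$, with maximal ideal $\mathfrak m\ne\{0\}$. By (3), all elements of $1+\mathfrak m$ are $p$-th powers. The valuation is henselian by Lemma 3.4. $\square$

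**3.5. Corollary.** *In the situation of Theorem 3.1, suppose that $K$ has positive characteristic and finite transcendence degree over its prime field. Then $K$ itself has a nontrivial henselian valuation.*

**Proof.** Let $B$ be the set of $z\in K$, $z\ne-1$, for which $g(z)$ is a nonzero $p$-th power. Let $B^*\subset K^*$ be defined by the same formula. The proof of property 3) shows that $\mathfrak m\subset B^*\subset\mathcal O$. Hence the sets $\lambda B^*$, $\lambda\ne0$, form a basis of neighborhoods of zero for the valuation topology. For some $\lambda$, the set $1+\lambda B^*$ consists of $p$-th powers.

Recall that a *V-topology* is a nondiscrete Hausdorff field topology in which a product of two elements bounded away from zero is bounded away from zero. That the sets $\lambda B^*$ form a neighborhood basis for a V-topology is a first-order statement with the parameter $a$. By Łoś's theorem, the sets $\lambda B$ define a V-topology on $K$, and $K^{\times p}$ is open in it.

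Every V-topology is induced by a nontrivial valuation or absolute value [16, Theorem B.1]. In positive characteristic absolute values are nonarchimedean, so ours comes from a valuation. This valuation has finite rank, and its coarsening $v$ of rank one induces the same topology.

For $u\in1+\mathfrak m_v$, Newton's method gives elements $w\in K^\times$ with $u/w^p$ arbitrarily close to $1$. Therefore $u$ is a $p$-th power, and Lemma 3.4 applies. $\square$

## §4. The Vanishing Theorem

In 4.1 and 4.2, $G$ is a pro-$p$-group. We say that a Mackey functor $M$ has *depth at least $m$* if $N_j(M)=0$ for $j<m$. A direct sum of functors $h_Y$ with anisotropic $Y$ will be called an *anisotropic projective*.

**4.1. Lemma.** *A Mackey functor $M$ has depth at least $m$ if and only if there is an exact sequence*
$$
0\to M'\to E_{m-1}\to\cdots\to E_0\to M\to0 \tag{4}
$$
*with anisotropic projectives $E_i$.*

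**Proof.** Given (4), formula (1) yields $N_j(M)\simeq N_{j-m}(M')$, which vanishes for $j<m$.

Conversely, let $E_0$ be the sum of copies of $h_Y$ indexed by the orbits $Y\ne{\rm pt}$ and the elements of $M(Y)$. The Yoneda map $E_0\to M$ is surjective on every orbit other than the point. On the point its cokernel is $N_0(M)$. So for $m\ge1$ this map is surjective, and by (1) its kernel has depth at least $m-1$. Proceed by induction. $\square$

**4.2. Proposition.** *Let $T\simeq\mathbb Z_p$ be a closed normal subgroup of $G$, and put $G'=G/T$. Suppose that $U\to U/(U\cap T)$ splits for every open subgroup $U\subset G$. If $H^n(G',-)$ has depth at least $n$ for all $n$, then so does $H^n(G,-)$.*

**Proof.** For a permutation $G$-module $P$, the invariants $P^T$ and the coinvariants $P_T$ are permutation $G'$-modules. Thus a Mackey functor $M$ for $G'$ gives two Mackey functors for $G$:
$$
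(IM)(P)=M(P^T),\qquad (QM)(P)=M(P_T).
$$
The functors $I$ and $Q$ are exact and commute with direct sums.

Evaluation at a generator of $T$ gives an isomorphism $H^1(T,P)\simeq P_T$. It is $G'$-equivariant, because a pro-$p$-group acts trivially on $T/pT$. For $P=\mathbb F_p[G/U]$, the inflation $H^n(G',P^T)\to H^n(G,P)$ is identified with $H^n(U/(U\cap T),\mathbb F_p)\to H^n(U,\mathbb F_p)$, which is injective by hypothesis. Hence the two-row Hochschild–Serre spectral sequence gives exact sequences of Mackey functors
$$
0\to I\,H^n(G',-)\to H^n(G,-)\to Q\,H^{n-1}(G',-)\to0. \tag{5}
$$

Let $M$ have depth at least $m$, and apply $I$ and $Q$ to (4). For a $G'$-set $Y$ we have $Ih_Y=h_Y$ and $Qh_Y\simeq(Qh_{\rm pt})_Y$. By (1),
$$
N_j(IM)\simeq N_{j-m}(IM'),\qquad N_j(QM)\simeq N_{j-m}(QM').
$$
In particular, $IM$ has depth at least $m$.

Now write $G=T\rtimes G'$ and take $Y=G/(pT\rtimes G')$. This set is anisotropic, and $T$ acts on it transitively. Therefore $\mathbb F_p[Y]_T\to\mathbb F_p$ is an isomorphism, and so is $(QM')(Y)\to(QM')({\rm pt})$. This gives $N_0(QM')=0$, so $QM$ has depth at least $m+1$. The proposition follows from (5). $\square$

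**4.3. Theorem.** *Let $K$ be any field of positive characteristic different from $p$. Then $N_{j,n}(K)=0$ for all $j<n$.*

**Proof.** By Proposition 2.1(c, d), we may assume that $K$ is $p$-special and has finite transcendence degree over its prime field. We argue by induction on this degree.

First let $n=1$, and let $b\in K^\times$ not be a $p$-th power. For odd $p$, the element $b$ is the norm of $b^{1/p}$. For $p=2$ it is the norm of $\sqrt{-b}$, unless $-b$ is a square. In that case $b$ is a norm from $K(\sqrt{-1})\ne K$, since $-1$ is a sum of two squares in the prime field. Thus $N_{0,1}(K)=0$.

If $N_{j,n}(K)=0$ for all $j$ and all $n\ge2$, we are done. Otherwise Corollary 3.5 provides a nontrivial henselian valuation on $K$. Its residue field $k$ is $p$-special and has smaller transcendence degree. If $\Gamma$ is the value group, then $r=\dim\Gamma/p\Gamma$ is finite.

There is no wild ramification, because $G_K$ is a pro-$p$-group and $p\ne\operatorname{char}k$. By the theory of tame ramification [16, §5.3],
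$$
G_K\simeq\mathbb Z_p^{\,r}\rtimes G_k,
$$
where $G_k$ acts on the inertia group $\mathbb Z_p^{\,r}$ by scalars, through the cyclotomic character. A splitting is obtained by adjoining compatible $p$-power roots of elements whose values form a basis of $\Gamma/p\Gamma$.

Put $G_i=\mathbb Z_p^{\,i}\rtimes G_k\subset G_K$, and let $T$ be the last factor of $\mathbb Z_p^{\,i}$, so that $G_i/T\simeq G_{i-1}$. An open subgroup $U\subset G_i$ is the absolute Galois group of an algebraic extension of $K$, which is again henselian. So $U$ is a semidirect product of its inertia group $\Lambda=U\cap\mathbb Z_p^{\,i}$ and a group acting on $\Lambda$ by scalars. The sublattice $U\cap T$ is saturated in $\Lambda$, and any complement to it is normal in $U$. Hence $U\to U/(U\cap T)$ splits.

The assertion holds for $G_0=G_k$ by induction. Applying Proposition 4.2 successively to $G_1,\dots,G_r$ proves it for $G_K$. $\square$

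**4.4. Corollary.** *Let $K$ be a $p$-special field of positive characteristic and finite transcendence degree. If $N_{j,n}(K)\ne0$ for some $j$ and some $n\ge2$, then $K$ has a henselian valuation whose value group is not $p$-divisible. In particular, $G_K$ has a nontrivial closed abelian normal subgroup.*

**Proof.** Take the valuation of Corollary 3.5. If $\Gamma=p\Gamma$, then $G_K\simeq G_k$, so $N_{j,n}(k)\ne0$. By induction on the transcendence degree, $k$ has a valuation of the required kind. Compose the two valuations. $\square$

**4.5. Examples.** 1. Let $K$ be a finitely generated field of positive characteristic. Then $N_{j,n}(K)=0$ for all $j$ and all $n\ge2$. By Proposition 2.1(c) and Corollary 3.5, it suffices to see that the field $K'$ of 2.1(c) has no nontrivial henselian valuation $v$. Given $v$, choose a discrete valuation of $K$ independent of $v|_K$, and a uniformizer $u$ for it with $v(u-1)>0$. Then $u$ is not a $p$-th power in $K'$, contrary to Hensel's lemma.

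2. The groups $N_{j,n}$ do not always vanish for $n\ge2$. Let $K$ be the fixed field of a Sylow subgroup for $\overline{\mathbb F}_\ell((s))((t))$, so that $G=G_K\simeq\mathbb Z_p^2$. Poincaré duality gives $k_2(P)\simeq P_G$. Put $\Delta=G/pG$, and let $X$ be the union of the $p+1$ orbits $\Delta/C$ with $|C|=p$. Every anisotropic set maps to $X$.

Thus $N_{3,2}(K)$ is the second homology group of the orbit space of the classifying space for the family of proper subgroups of $\Delta$. This orbit space is the homotopy pushout of
$$
B\Delta\longleftarrow\coprod_CB\Delta\longrightarrow\coprod_CB(\Delta/C).
$$
By the Mayer–Vietoris sequence, its second homology surjects onto the kernel of $\bigoplus_CC\to\Delta$. This kernel has dimension $p-1$, so $N_{3,2}(K)\neq0$.

3. For $K=\mathbb R$ and $p=2$ we have $N_{0,n}(K)=\mathbb F_2$ for all $n$. So Theorem 4.3 does not extend to all fields of characteristic zero.

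## §5. Bar Construction

**5.1.** Let $K$ be $p$-special. Mackey functors have a right exact tensor product, determined by $h_Y\otimes h_Z=h_{Y\times Z}$, with unit $h_{\rm pt}=k_0$. The cup product makes $A=\bigoplus_nk_n$ a graded algebra for this tensor product. It records the Milnor rings of all finite separable extensions of $K$, together with restrictions and norms.

Let $\mathcal B=k_0\otimes^{\mathbf L}_Ak_0$ be its bar construction, formed with derived tensor products. Write $\mathcal B_n$ for the component of weight $n$, and put $\operatorname{Tor}_{i,n}=H_i(\mathcal B_n)$. The homological form of the Koszul property is the vanishing of the Mackey functors $\operatorname{Tor}_{i,n}$ for $i<n$. We extend the functors $N_j$ to complexes by taking total complexes.

**5.2. Corollary.** *Let $K$ be a $p$-special field of positive characteristic, and let $n\ge1$.*

a) *$N_j(\mathcal B_n)=0$ for all $j\le n$.*

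b) *Suppose that the smallest $i$ with $\operatorname{Tor}_{i,n}\ne0$ satisfies $i\le n$. Then, for every $s$, the group $\operatorname{Tor}_{i,n}(K)$ is generated by norms from extensions of degree divisible by $p^s$.*

**Proof.** a) The complex $\mathcal B_n$ has a finite filtration whose quotients are sums of the complexes
$$
\bigl(k_{n_1}\otimes^{\mathbf L}\cdots\otimes^{\mathbf L}k_{n_r}\bigr)[r],\qquad n_1+\dots+n_r=n,\quad n_1,\dots,n_r\ge1.
$$
By Theorem 4.3 and Lemma 4.1, each $k_m$ has a resolution by sums of functors $h_Y$ that are anisotropic in degrees below $m$. A product of $G$-sets is anisotropic if one of the factors is. So the tensor product of these resolutions is anisotropic in degrees below $n$. Since $r\ge1$, the assertion follows from (1).

b) By the minimality of $i$, we have $N_0(\operatorname{Tor}_{i,n})=N_i(\mathcal B_n)=0$. Thus $\operatorname{Tor}_{i,n}(K)$ is generated by norms from proper extensions. The bar construction commutes with restriction to open subgroups, so the same holds over every finite separable extension of $K$. Iterate $s$ times. $\square$

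**5.3. Remarks.** Koszulity of $A$ would give $N_j(\mathcal B_n)=0$ for $j<n$. Corollary 5.2 proves this consequence in positive characteristic, for all $p$ and $n$. The converse implication is not formal, because a nonzero Mackey functor can be generated by norms from extensions of arbitrarily large degree. The functor $k_1$ is an example. To prove Koszulity one still has to exclude such functors among the nonlinear syzygies.

Theorem 3.1 holds in characteristic zero as well. The induction in 4.3 is then interrupted by real closed fields and by valuations of residue characteristic $p$, to which Proposition 4.2 does not apply. We do not know whether Theorem 4.3 holds for all fields in which $-1$ is a sum of squares.
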